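\documentclass{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Enr}{Enr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\rank}{rank}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
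\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rt}{\mathrm{root}}

\title{An exact formula for the Enriques number of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (11E41, 14J50)}
\keywords{K3 surface, Enriques surface, transcendental lattice, mass formula}

\begin{document}

\begin{abstract}
We give a closed formula for the number of Enriques surfaces covered by a complex projective K3 surface, with no restriction on the Picard rank, the discriminant or the Hodge structure. For the pencils with transcendental lattice \(\bU\oplus[4m]\) we also list the quotients. The general Ap\'ery--Fermi surface turns out to have two of them, and not three.
\end{abstract}

\maketitle

\section{Introduction}

Ohashi \cite{Oh1} proved that a complex projective K3 surface \(X\) doubly covers only finitely many Enriques surfaces up to isomorphism. Following Festi and Veniani \cite{FV}, we write \(\Enr(X)\) for the set of these surfaces and refer to \(|\Enr(X)|\) as the \emph{Enriques number} of \(X\). Brandhorst, Sonel and Veniani \cite{BSV} described when it is nonzero in terms of the transcendental lattice \(T_X\).

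The value of the Enriques number is known in special cases. Ohashi \cite{Oh1,Oh2} found it for some surfaces of Picard rank \(11\) and for general Kummer surfaces of product and of jacobian type. Shimada and Veniani \cite{SV} treated Picard rank \(20\) with \(\det(T_X)\le 36\). Festi and Veniani \cite{FV} treated Picard rank \(19\) with \(|\det(T_X)|<16\). In this range only three pencils have Enriques quotients, namely Kond\=o's pencils I and II and the Ap\'ery--Fermi pencil, with \(T_X\cong\bU\oplus[4m]\) and \(m=1,2,3\). The general procedure \cite[Thm.~3.1.9]{SV} requires listing all classes in certain genera of definite lattices, together with their orthogonal groups. This is practical only for small discriminant.

In this paper we determine \(|\Enr(X)|\) for every complex projective K3 surface, without listing any genus. The result is the following (Theorem~\ref{thm:main}). If \(w\) is the order of the group of Hodge isometries of \(T_X\), then
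\[
|\Enr(X)|=\frac{2}{w}\,(F_2+F_4+2F_8),
\]
where \(F_n=0\) unless \(n\) divides \(w\), in which case
\[
F_n=\frac12\sum_{j,R}\beta_j\,\gamma(R)\sum_{\alpha,M}\mu(M).
\]
Here
\begin{itemize}
\item \(j\geq0\) is an integer, \(\beta_0=1\) and \(\beta_j=-2^{-j}\) for \(j\geq1\);
\item \(R\) is a root lattice of rank at most \(10\), and \(\gamma(R)\) is a rational number read off from Table~\ref{tab:gamma};
\item \(\alpha\) is a factorization of a quadratic form modulo \(2\), and \(M\) is an overlattice of a lattice built from \(T_X\), \(j\), \(\alpha\) and \(R\);
\item \(\mu(M)\) is an explicit product, depending only on the rank and determinant of \(M\) and on its reductions modulo primes (Proposition~\ref{prop:mass}).
\end{itemize}
The number of terms is large, but it is bounded independently of \(X\). If the Picard rank is odd, and in particular for the general element of any pencil of Picard rank \(19\), the formula reads \(|\Enr(X)|=F_2\).

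For \(T_X\cong\bU\oplus[4m]\) we also identify the quotients with lattice points in a simplicial cone (Theorem~\ref{thm:pencils}). This confirms the Enriques numbers of \cite{FV} for \(m=1,2\). For \(m=3\) it gives \(2\) instead of \(3\), and we locate the discrepancy in Remark~\ref{rmk:correction}. We do not consider the elliptic fibrations classified in \cite{FV}.

The proof combines three known ideas. The first is the passage from the period lattice of Enriques surfaces to an odd unimodular lattice, due to Allcock \cite{Al}. The second is to use Siegel's formula to count embeddings of root lattices, as King \cite{Ki} did for unimodular lattices; see also \cite{Asy} for a related count of Weyl group elements. This produces masses, which we turn into exact numbers because all stabilizers in our problem are Weyl groups. The third is Springer's theory of regular elements \cite{Sp}, which we apply to the free algebra of modular forms of Wang and Williams \cite{WW1} in order to handle Hodge isometries. Restrictions of such algebras to balls were studied in \cite{WW2}. For automorphisms of finite order, the special role of \(n=4,8\) appears in Ohashi's work \cite{Oh3}.

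\section{Preliminary results}

We fix notation in \S\ref{sec:lattices}. The coefficients \(\gamma(R)\) are computed in \S\ref{sec:roots} and the masses \(\mu(M)\) in \S\ref{sec:masses}. In \S\ref{sec:enriques} we reduce the computation of Enriques numbers to counting lattice embeddings.

\subsection{Lattices}\label{sec:lattices}
We denote by \(\bU\) the hyperbolic plane, by \(\bA_r,\bD_r,\bE_r\) the negative definite root lattices, and by \([m]\) the lattice with Gram matrix \((m)\). For a lattice \(L\), we write \(L(a)\) for its rescaling by \(a\), \(L^\vee\) for its dual and \(L^\sharp=L^\vee/L\). If \(L\) is even, \(q\colon L^\sharp\to\IQ/2\IZ\) is the discriminant form.

Let \(n\in\{2,4,8\}\) and put
\[
e=n/2,\qquad \zeta=\exp(2\pi i/n),\qquad \cO=\IZ[\zeta],\qquad \cO_0=\cO\cap\IR.
\]
An \emph{\(\cO\)-lattice} is a lattice \(L\) with an isometry, also denoted \(\zeta\), such that \(\zeta^e=-1\). For \(n=2\), the only case needed in odd Picard rank, this is just a lattice. Sublattices, overlattices and embeddings of \(\cO\)-lattices are understood to be \(\cO\)-linear, and \(\Aut(L)\) is the group of \(\cO\)-linear isometries. Unless stated otherwise, rank, signature and determinant refer to the underlying lattice.

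An \(\cO\)-lattice is a free \(\cO\)-module with the hermitian form
\[
h(x,y)=\sum_{a=0}^{e-1}(x\cdot\zeta^ay)\,\zeta^a .
\]
It is even if and only if a Gram matrix of \(h\) lies in the set \(\cH\) of matrices \(B+B^*\), where \(B\) has entries in \(\cO\). We write \(\langle a\rangle\) for the \(\cO\)-lattice with hermitian Gram matrix \((a)\).

Let \(L\) be an even \(\cO\)-lattice and \(\fp\) a prime of \(\cO_0\).
\begin{itemize}
\item If \(n=2\) and \(\fp=(p)\), consider the quadratic form \(x^2/2\) on \(L/pL\). Its \emph{radical} consists of the isotropic vectors orthogonal to the whole space. Let \(u_p(L)\) be the dimension of the radical. Put \(\epsilon_p(L)=0\) if the quotient by the radical has odd dimension. Otherwise put \(\epsilon_p(L)=1\) if the quotient is split (possibly zero), and \(\epsilon_p(L)=-1\) if it is not.
\item If \(n>2\), let \(u_\fp(L)\) be the corank of a Gram matrix of \(h\) modulo a prime of \(\cO\) over \(\fp\).
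\end{itemize}

\begin{lemma}\label{lem:local}
Let \(n>2\). An even unimodular hermitian lattice over the completion \(\cO_\fp\) is determined by its \(\cO_\fp\)-rank. All ranks occur if \(\fp\nmid2\), and exactly the even ones if \(\fp\mid2\).
\end{lemma}
\begin{proof}
For \(\fp\nmid2\) the extension is unramified and the claim is standard. Let \(\fp\mid2\) and \(\eta=1-\zeta\). Then \(\varpi=\eta+\bar\eta=\eta\bar\eta\) generates \(\fp\), which is also the ideal of traces. The form is alternating modulo \(\eta\). Hence the lattice is an orthogonal sum of planes with a basis \(x,y\) such that \(h(x,y)=1\), \(h(x,x)=a\in\fp\) and \(h(y,y)=c\in\fp\). For \(b=\bar b\), the vector \(x+b\eta y\) is isotropic if \(a/\varpi+b+cb^2=0\). This equation is solvable by Hensel's lemma, so each plane is hyperbolic.
\end{proof}

For \(n=8\), the lattice \(\langle1+\sqrt2\rangle\) is odd and unimodular of signature \((2,2)\). Let \(\bP\cong\bU\oplus\bU(2)\) be its even sublattice. Thus \(\bP^\sharp\cong\IF_2^2\) with \(q(a,b)=ab\). We view \(\bE_8\) as an overlattice of \(\bD_8\subset\langle-1\rangle^2\) and define
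\begin{gather*}
\bI=\langle1+\sqrt2\rangle\oplus\bE_8,\qquad \bL=\bP\oplus\bE_8\cong\bU^2\oplus\bD_8,\\
\bN=\bL^\vee(2)\cong\bU\oplus\bU(2)\oplus\bE_8(2).
\end{gather*}
By restriction of scalars, these are \(\cO\)-lattices for every \(n\). Since \(\bL\) is the even sublattice of \(\bI\) and \(\bI\) is the only odd overlattice of \(\bL\), the three underlying lattices have the same orthogonal group \(G\). The \((-2)\)-vectors of \(\bN\) are exactly the \((-1)\)-vectors of \(\bI\) (cf.\ \cite{Al}).

\subsection{Root lattices}\label{sec:roots}
An \emph{\(\cO\)-root lattice} is a negative definite \(\cO\)-lattice \(R\), possibly zero, which is generated by \((-2)\)-vectors. Let \(W(R)\) be the group of \(\cO\)-linear elements of its Weyl group. We define \(c(R)\in\IZ\) recursively, and then \(\gamma(R)\in\IQ\), by
\begin{equation}\label{eq:c}
\sum_{R'\subseteq R}c(R')=|W(R)|,\qquad \gamma(R)=\frac{c(R)}{|\Aut(R)|},
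\end{equation}
where \(R'\) runs over the \(\cO\)-root sublattices. For \(n=2\), the number \(c(R)\) is, up to sign, the M\"obius function studied in \cite{DH}.

Let \(C\) be a negative definite \(\cO\)-lattice and \(C_\rt\) the span of its \((-2)\)-vectors. If \(\Emb(R,C)\) is the set of all embeddings, primitive or not, then \eqref{eq:c} gives
\begin{equation}\label{eq:weyl}
\sum_R\gamma(R)\,|\Emb(R,C)|=|W(C_\rt)|,
\end{equation}
the sum being over isomorphism classes.

If \(R\) is indecomposable as an \(\cO\)-lattice, then \(\zeta\) permutes the irreducible components of its root system transitively. Hence either the root system is irreducible, or \(R=R_0\oplus\zeta R_0\) is \emph{induced} from an indecomposable \(\IZ[\zeta^2]\)-root lattice \(R_0\).

\begin{proposition}\label{prop:gamma}
We have \(\gamma(0)=1\), and the following rules determine \(\gamma\).
\begin{enumerate}
\item If the \(R_i\) are indecomposable and pairwise non-isomorphic, then
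\[
\gamma\Big(\bigoplus_i R_i^{a_i}\Big)=\prod_i\frac{\gamma(R_i)^{a_i}}{a_i!}.
\]
\item If \(R\) is induced from \(R_0\), then \(\gamma(R)=\gamma(R_0)/2\).
\item The \(\cO\)-root lattices with irreducible root system are those in Table~\ref{tab:gamma}, one for each entry, and the entry is \(\gamma(R)\).
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\caption{The coefficients \(\gamma(R)\).}\label{tab:gamma}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccccccc}
\toprule
\(n\)&\(\bA_1\)&\(\bA_r\ (r\geq2)\)&\(\bD_4\)&\(\bD_{em}\ (em>4)\)&\(\bE_6\)&\(\bE_7\)&\(\bE_8\)\\
\midrule
\(2\)&\(\frac12\)&\(\frac1{2r+2}\)&\(\frac7{192}\)&\(\frac{1-2^{1-m}}{2m}\)&\(\frac2{27}\)&\(\frac9{112}\)&\(-\frac{233}{5760}\)\\
\(4\)&--&--&\(\frac1{16}\)&\(\frac{1-2^{-m}}{2m}\)&--&--&\(\frac{43}{240}\)\\
\(8\)&--&--&\(\frac14\)&\(\frac{1-2^{-m}}{2m}\)&--&--&\(\frac1{12}\)\\
\bottomrule
\end{tabular}
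\end{table}

\begin{proof}
The root sublattices of a direct sum are the direct sums of root sublattices. So \(c\) is multiplicative, which gives (1). Induction preserves the group \(W\) and the poset of root sublattices, and it doubles the number of automorphisms. This gives (2).

For \(n>2\), types \(\bA_r\), \(\bE_6\), \(\bE_7\) do not occur, because \(-1\) is not a square in their orthogonal groups. For \(r>4\), a signed permutation with \(\zeta^e=-1\) consists of negative cycles of length \(e\). So \(\bD_r\) has one \(\cO\)-structure up to isomorphism if \(e\mid r\), and none otherwise.

The groups \(\OO(\bD_4)\) and \(\OO(\bE_8)\) are reflection groups, with degrees \(2,6,8,12\) and \(2,8,12,14,18,20,24,30\). An element with \(\zeta^e=-1\) is regular, since the Galois conjugates of an eigenspace span the whole space. By \cite[Thm.~4.2]{Sp}, these elements form one conjugacy class. Their centralizers act on the \(\zeta\)-eigenspace as reflection groups, whose degrees are the above degrees divisible by \(n\).

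We now compute \(c\). For \(g\in W(R)\), the space \((g-1)R\otimes\IQ\) is spanned by roots, and \(g\) is a product of reflections in roots of this space. Sort the elements \(g\) by this space, and the sublattices \(R'\) in \eqref{eq:c} by \(R'\otimes\IQ\). By induction on the rank, the sum of \(c(R')\) over the \(R'\) of finite index equals the number of \(g\) without nonzero fixed vectors. When \(W(R)\) is a reflection group with degrees \(d_i\), it follows from \cite{So} that
\begin{equation}\label{eq:elliptic}
\sum_{[R:R']<\infty}c(R')=\prod_i(d_i-1).
\end{equation}
As \(\bA_r\) has no proper root sublattice of finite index, \(c(\bA_r)=r!\).

The lattice \(\bD_{em}\) is the root sublattice of \(\langle-1\rangle^m\), and \(|W(\bD_{em})|=n^mm!/2\) for all \(m\geq1\). Call a root sublattice \emph{connected} if it does not split along a nontrivial partition of the \(m\) coordinates. Let \(\sigma_n(m)\) be the sum of \(c\) over the connected ones. The exponential formula gives
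\[
\exp\sum_{m\geq1}\sigma_n(m)\frac{x^m}{m!}=\frac{1-ex}{1-nx},\qquad\text{so}\qquad\sigma_n(m)=(m-1)!\,(n^m-e^m).
\]
For \(n=2\) and \(m\geq2\), the proper connected sublattices are \(2^{m-1}\) copies of \(\bA_{m-1}\). Hence \(c(\bD_m)=(m-1)!\,(2^{m-1}-1)\).

For \(n>2\), a connected sublattice defines a graph on the \(em\) pairs of opposite \((-1)\)-vectors, and \(\zeta\) permutes its components transitively. If there is one component, the sublattice is all of \(\bD_{em}\), since the rank of \(\bA_{em-1}\) is not divisible by \(e\). Otherwise \(\zeta^2\) has two orbits of components. They give one of the \(2^{m-1}\) decompositions \(\langle-1\rangle^m=L_0\oplus\zeta L_0\), and the sublattice is induced from a connected sublattice of \(L_0\). Therefore
\[
c(\bD_{em})=\sigma_n(m)-2^{m-1}\sigma_{n/2}(m)=\tfrac12(m-1)!\,(n^m-e^m).
\]
We have \(|\Aut(\bD_{em})|=n^mm!\), with an extra factor \(3\) for \(\bD_4\) when \(n\le4\). This gives the entries of type \(\bD\).

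Finally, let \(a(R')\) be the number of overlattices of \(R'\) isomorphic to \(R\). Then \(R\) contains \(a(R')\,|\Aut(R)|/|\Aut(R')|\) copies of \(R'\), and \eqref{eq:elliptic} becomes
\[
\gamma(R)=\frac{\prod_i(d_i-1)}{|\Aut(R)|}-\sum_{R'}a(R')\,\gamma(R'),
\]
summed over the isomorphism classes of proper root sublattices of finite index. Their underlying lattices are listed in \cite{Dy}. The numbers \(a(R')\), recorded in Table~\ref{tab:glue}, count \(\zeta\)-stable isotropic subgroups of \(R'^\sharp\). For example, the overlattices \(\bE_8\) of \(\bA_1^8\) are given by the \(30\) extended Hamming codes. Each code is preserved by \(49\) of the \(105\) permutations of cycle type \(2^4\), and by \(252\) of the \(1260\) of type \(4^2\). This yields the entries \(14\) and \(6\). Substituting Table~\ref{tab:glue} gives the entries of type \(\bE\).
\end{proof}

\begin{table}[ht]
\caption{Proper root sublattices \(R'\subset R\) of finite index, with \(a(R')\) in parentheses. Braces denote indecomposable induced lattices.}\label{tab:glue}
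\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccp{0.78\textwidth}}
\toprule
\(n\)&\(R\)&\(R'\)\\
\midrule
2&\(\bE_6\)&\(\bA_5\bA_1\)~(1), \(\bA_2^3\)~(4)\\
2&\(\bE_7\)&\(\bA_7\)~(1), \(\bD_6\bA_1\)~(2), \(\bA_5\bA_2\)~(2), \(\bA_3^2\bA_1\)~(2), \(\bD_4\bA_1^3\)~(6), \(\bA_1^7\)~(30)\\
2&\(\bE_8\)&\(\bA_8\)~(1), \(\bE_7\bA_1\)~(1), \(\bA_7\bA_1\)~(1), \(\bD_8\)~(2), \(\bE_6\bA_2\)~(2), \(\bD_5\bA_3\)~(2), \(\bA_4^2\)~(2), \(\bA_5\bA_2\bA_1\)~(2), \(\bD_6\bA_1^2\)~(2), \(\bA_3^2\bA_1^2\)~(2), \(\bD_4^2\)~(6), \(\bD_4\bA_1^4\)~(6), \(\bA_2^4\)~(8), \(\bA_1^8\)~(30)\\
4&\(\bE_8\)&\(\bD_8\)~(2), \(\bD_6\{\bA_1^2\}\)~(2), \(\{\bA_4^2\}\)~(2), \(\{\bA_3^2\}\{\bA_1^2\}\)~(2), \(\{\bD_4^2\}\)~(4), \(\{\bA_2^2\}^2\)~(4), \(\bD_4^2\)~(6), \(\bD_4\{\bA_1^2\}^2\)~(6), \(\{\bA_1^2\}^4\)~(14)\\
8&\(\bE_8\)&\(\bD_8\)~(2), \(\bD_4^2\)~(2), \(\bD_4\{\bA_1^4\}\)~(2), \(\{\bA_2^4\}\)~(2), \(\{\bD_4^2\}\)~(4), \(\{\bA_1^4\}^2\)~(6)\\
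\bottomrule
\end{tabular}
\end{table}

\subsection{Masses}\label{sec:masses}
Let \(M\) be an even \(\cO\)-lattice of signature \((4,12-ek)\), with \(0\le ek\le10\). If \(n=8\), we assume that
\begin{equation}\label{eq:sign}
\text{\(h\) is negative definite at the place \(\sqrt2\mapsto-\sqrt2\).}
\end{equation}
Consider the pairs \((\Lambda,\kappa)\), where \(\Lambda\) is an even unimodular \(\cO\)-lattice of signature \((4,12)\) and \(\kappa\colon M\hookrightarrow\Lambda\) is a primitive embedding. Summing over their isomorphism classes, we define
\[
\mu(M)=\sum_{(\Lambda,\kappa)}\frac1{|\Aut(\Lambda,\kappa)|},
\]
where \(\Aut(\Lambda,\kappa)\) is the pointwise stabilizer of \(\kappa(M)\) in \(\Aut(\Lambda)\). Put
\[
\Delta=|\det(M)|,\qquad s_\fp=k-u_\fp(M),\qquad\epsilon_p=\epsilon_p(M).
\]
We call \(M\) \emph{admissible} if \(s_\fp\geq0\) for all \(\fp\) and, when \(n=2\), if moreover \((s_p,\epsilon_p)\neq(0,-1)\) for all \(p\).

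\begin{proposition}\label{prop:mass}
If \(M\) is not admissible, then \(\mu(M)=0\). If \(M\) is admissible and \(k=0\), then \(\mu(M)=1\). Suppose that \(M\) is admissible and \(k\geq1\).
\begin{enumerate}
\item If \(n=2\), then
\[
\mu(M)=\lambda\,\Delta^{\frac{k-1}2}\prod_{0<2i<k}\frac{|B_{2i}|}{8i}\ \prod_{p\mid\Delta}\Big((1+\epsilon_pp^{-s_p/2})\prod_{s_p<2i<k}(1-p^{-2i})\Big).
\]
Here \(B_{2i}\) are the Bernoulli numbers, \(\lambda=1/2\) for \(k=1\), and \(\lambda=1\) for odd \(k\geq3\). For \(k=2m\),
\[
\lambda=\frac{(m-1)!}{2\pi^m}\sum_{a\geq1}\left(\frac{(-1)^m\Delta}{a}\right)a^{-m},
\]
with the Kronecker symbol.
\item If \(n>2\), then
\[
\mu(M)=b_k\,\Delta^{k/2}\prod_{\fp\mid\Delta}\ \prod_{s_\fp<i\le k}\big(1-\chi_i(\fp)\,\mathrm N\fp^{-i}\big).
\]
Here \(\mathrm N\fp=|\cO_0/\fp|\) and \(\chi_i=1\) for even \(i\). For odd \(i\), we put \(\chi_i(\fp)=1,-1,0\) according as \(\fp\) is split, inert or ramified in \(\cO\). The constants \(b_1,b_2,\dots\) are
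\[
\tfrac14,\ \tfrac1{48},\ \tfrac1{1536},\ \tfrac1{46080},\ \tfrac1{1179648}\quad(n=4),\qquad\quad\tfrac18,\ \tfrac1{192}\quad(n=8).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Local embeddings.} By Lemma~\ref{lem:local} and its classical analogue for \(n=2\), all lattices \(\Lambda\) in question lie in one genus, namely that of the lattice obtained by gluing \(\bP\) to \(\bL\). We claim that \(M_\fp\) embeds primitively into \(\Lambda_\fp\) exactly when the admissibility condition holds at \(\fp\). We also claim that the orthogonal complement has the same invariants \(u_\fp\) and \(\epsilon_p\) as \(M\).

For \(n=2\), Hensel's lemma reduces this to embedding \(M/pM\) into the split space \(\Lambda/p\Lambda\). The radical uses up \(u_p\) hyperbolic planes. The quotient by the radical must then embed with codimension \(s_p\) into a split space, which gives both claims.

For \(n>2\), the complement has the same discriminant module as \(M_\fp\). So it has the same \(u_\fp\), and \(s_\fp\geq0\). Conversely, write \(M_\fp=M_1\oplus M_0\), with \(M_1\) unimodular and \(M_0\) of \(\cO_\fp\)-rank \(u_\fp\). If \(B+B^*\) is a Gram matrix of \(M_0\), then \(x\mapsto(x,Bx)\) embeds \(M_0\) primitively into \(u_\fp\) hyperbolic planes. If \(s_\fp\geq0\), Lemma~\ref{lem:local} shows that the sum of \(M_1\) and these planes is a summand of \(\Lambda_\fp\).

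\emph{Reduction to volumes.} Let \(M\) be admissible. If \(k=0\), then \(M\) is unimodular and we are done, so let \(k\geq1\). By the Hasse principle for quadratic and hermitian spaces, \(M\otimes\IQ\) embeds into \(\Lambda\otimes\IQ\). After changing \(\Lambda\) at finitely many primes, \(M\) is a primitive sublattice. Let \(K\) be its orthogonal complement and \(H\) the algebraic group over \(\IQ\) of \(\cO\)-linear isometries of \(K\otimes\IQ\).

By Witt's theorem, every pair is represented by a lattice in \(\Lambda\otimes\IQ\) containing \(M\) primitively. Over \(\cO\otimes\IZ_p\), an isometry between primitive sublattices of an even unimodular lattice extends to the whole lattice \cite{Fi}. Hence these lattices form one orbit under the finite adelic points of \(H\). The stabilizer of \(\Lambda\) is \(\prod_pH_p\), where \(H_p\) consists of the automorphisms of \(K\otimes\IZ_p\) acting trivially on its discriminant group.

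Let \(S\) be a hermitian Gram matrix of \(K(-1)\). At each place, give \(H\) the fiber measure of the map \(A\mapsto A^*SA\), the measures on source and target being normalized by the lattices \(\mathrm M_k(\cO)\) and \(\cH\). Let \(\nu_\infty\) and \(\nu_p\) be the volumes of \(H(\IR)\) and \(H_p\). The mass formula for orthogonal and unitary groups (see \cite{Kn,We,GY}) states that
\begin{equation}\label{eq:siegel}
\mu(M)=\frac{\min(k,2)}{\nu_\infty}\prod_p\frac2{\nu_p}\quad(n=2),\qquad\mu(M)=\frac2{\nu_\infty}\prod_p\frac1{\nu_p}\quad(n>2),
\end{equation}
with the primes in increasing order. Fibering \(H(\IR)\) successively over spheres, we find that \(\nu_\infty\) equals
\[
\Delta^{-\frac{k+1}2}\prod_{i=1}^k\frac{2\pi^{i/2}}{\Gamma(i/2)},\qquad
\Delta^{-\frac k2}\prod_{i=1}^k\frac{2\pi^i}{(i-1)!},\qquad
\Delta^{-\frac k2}\prod_{i=1}^k\frac{\sqrt2\,\pi^{2i}}{4^{i-1}(i-1)!^2}
\]
for \(n=2,4,8\), respectively. In the last case we used that \(\cO\subset\IC^2\) has covolume \(4\) and that \(\sqrt2\,\cO_0\subset\IR^2\) has covolume \(4\sqrt2\).

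\emph{Local volumes.} As in \cite{GY}, we use a smooth model. The elements of \(H_p\) are the isometries \(A=1+YS\) with \(Y\) integral, and
\[
A^*SA-S=S\,\Psi(Y)\,S,\qquad\text{where}\quad\Psi(Y)=Y+Y^*+Y^*SY\in\cH.
\]
The linear map \(Y\mapsto YS\) has determinant \(\Delta^k\). The map \(Z\mapsto SZS\) on \(\cH\) has determinant \(\Delta^{k+1}\) for \(n=2\) and \(\Delta^k\) for \(n>2\). Therefore \(\nu_p\) is the volume of the fiber \(\Psi=0\), multiplied by \(|\Delta|_p^{-1}\) if \(n=2\). This volume is a product of factors \(\delta_\fp\) over the primes \(\fp\mid p\).

We have
\[
\Psi(Y+Z)=\Psi(Y)+B+B^*+Z^*SZ,\qquad\text{where}\quad B=(1+Y^*S)Z.
\]
Moreover, \((1+Y^*S)(1+YS)=1+\Psi(Y)S\), so \(1+Y^*S\) is invertible at every solution. Thus the fiber is smooth. Its volume \(\delta_\fp\) is the density of solutions modulo \(\fp\), that is, their proportion multiplied by the cardinality of the target.

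If \(n>2\) and \(\fp\mid2\), we may even reduce modulo \(\eta=1-\zeta\), so that the target becomes the space of alternating matrices over \(\IF_2\). Indeed, for \(Z\equiv0\bmod\eta\) we have \(Z^*SZ\in\fp\cH\), and \(B+B^*\) is a surjective linear function of \(Z\) with values in the matrices of \(\cH\) divisible by \(\eta\).

After reduction, \(S=S_1\oplus0\) with \(S_1\) of size \(s=s_\fp\). Write \(Y\) in blocks accordingly. The equations are
\begin{gather*}
Y_{11}+Y_{11}^*+Y_{11}^*S_1Y_{11}=0,\\
Y_{01}=-Y_{10}^*-Y_{10}^*S_1Y_{11},\qquad Y_{00}+Y_{00}^*=-Y_{10}^*S_1Y_{10}.
\end{gather*}
The last two are surjective linear conditions on \(Y_{01}\) and \(Y_{00}\), so they do not affect the density. If \(S_1\) is invertible, then \(Y_{11}\mapsto1+Y_{11}S_1\) identifies the solutions of the first equation with the finite isometry group of \(S_1\). This group is orthogonal for \(n=2\). For \(n>2\) it is general linear, unitary or symplectic, according as \(\fp\) is split, inert or ramified.

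There remains the case \(n=p=2\) with \(s\) odd. Realize the quadratic space of \(S_1\) as \(v^\perp\), for an anisotropic vector \(v\) in a split space of dimension \(s+1\). View \(Y_{11}\) as a map from the dual of \(v^\perp\) to \(v^\perp\). The solutions then correspond to the isometries \(x\mapsto x+Y_{11}(x\cdot{-})\) fixing \(v\), and there are \(2\,|\mathrm{Sp}_{s-1}(\IF_2)|\) of those.

In all cases, the orders of the finite classical groups give
\[
\delta_p=\frac{2\prod_{0<2i\le s}(1-p^{-2i})}{1+\epsilon_pp^{-s/2}}\quad(n=2),\qquad
\delta_\fp=\prod_{i=1}^s\big(1-\chi_i(\fp)\,\mathrm N\fp^{-i}\big)\quad(n>2).
\]
We substitute these into \eqref{eq:siegel}, noting that \(s_\fp=k\) for \(\fp\nmid\Delta\). Euler's formula for the even zeta values gives (1). For (2), the products \(\prod_\fp(1-\chi_i(\fp)\mathrm N\fp^{-i})^{-1}\), for \(i=1,2,\dots\), are
\[
\frac\pi4,\ \frac{\pi^2}6,\ \frac{\pi^3}{32},\ \frac{\pi^4}{90},\ \frac{5\pi^5}{1536}\quad(n=4),\qquad\frac{\pi^2}{8\sqrt2},\ \frac{\pi^4}{48\sqrt2}\quad(n=8).\qedhere
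\]
\end{proof}

\begin{remark}
As a check on the constants, take \(\Delta=1\) and \(ek=8\), so that \(K\cong\bE_8\). The proposition gives \(1/\mu(M)=696729600\), \(46080\), \(192\) for \(n=2,4,8\). These are indeed the orders of \(\Aut(\bE_8)\).
\end{remark}

\subsection{Enriques numbers}\label{sec:enriques}
Let \(X\) be a complex projective K3 surface, with N\'eron--Severi lattice \(S_X\), transcendental lattice \(T=T_X\) and period \(\omega_X\in T\otimes\IC\). The group \(\OO_{\mathrm h}(T)\) of Hodge isometries is cyclic of even order \(w\) and acts faithfully on \(\IC\omega_X\). Moreover, \(w=2\) if \(T\) has odd rank \cite[\S3.3]{Hu}.

For a primitive embedding \(\iota\colon T\hookrightarrow\bN\) of the underlying lattices, let \(C_\iota\) be the orthogonal complement of \(\iota(T)\) in \(\bI\). It is negative definite. We call \(\iota\) an \emph{Enriques embedding} if no \((-2)\)-vector of \(\bN\) is orthogonal to \(\iota(T)\), that is, if \(C_\iota\) has no \((-1)\)-vector. Let \(\cE(X)\) be the set of \(G\)-orbits of Enriques embeddings, and put
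\[
\Omega=\{\omega\in\bN\otimes\IC\mid\omega^2=0,\ \omega\cdot\bar\omega>0\},\qquad\bM=\bU(2)\oplus\bE_8(2).
\]
The next lemma is essentially contained in \cite{Oh2,SV}.

\begin{lemma}\label{lem:torelli}
There is a bijection \(\Enr(X)\cong\cE(X)/\OO_{\mathrm h}(T)\).
\end{lemma}
\begin{proof}
Isomorphism classes of Enriques surfaces correspond to \(G\)-orbits of lines \(\IC\omega\), where \(\omega\in\Omega\) is orthogonal to no \((-2)\)-vector of \(\bN\) \cite{Na}. The transcendental lattice of the K3 cover \(X'\) is the smallest primitive sublattice whose complexification contains \(\omega\). Hence \(\cE(X)/\OO_{\mathrm h}(T)\) classifies the Enriques surfaces such that \(T_{X'}\) is Hodge isometric to \(T\). We must show that then \(X'\cong X\).

The lattice \(S_{X'}\) contains \(\bM\). For odd \(p\), the \(p\)-part of \(S_{X'}^\sharp\) therefore has length at most \(\rank(S_{X'})-10\). If the \(2\)-part has length \(\rank(S_{X'})\), then \(S_{X'}(1/2)\) is integral and \(\bM\) is an orthogonal summand of \(S_{X'}\). By \cite[Thm.~1.14.2]{Ni}, \(S_{X'}\) is unique in its genus and \(\OO(S_{X'})\to\OO(S_{X'}^\sharp)\) is onto. So the Hodge isometry extends to the second cohomology, and the Torelli theorem applies.
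\end{proof}

A \emph{modular form of weight \(k\)} is a \(G\)-invariant holomorphic function \(f\) on \(\Omega\) with \(f(t\omega)=t^{-k}f(\omega)\). Since \(G\) exchanges the two components of \(\Omega\), these are the modular forms for \(\OO^+(\bU^2\oplus\bD_8)\). We use the following known results.

\begin{theorem}\label{thm:forms}
\leavevmode
\begin{enumerate}
\item \textup{(Wang--Williams \cite[Thm.~1.1, type \(C_8\)]{WW1})} The algebra of modular forms is freely generated by forms \(f_1,\dots,f_{11}\) of weights
\[
4,\ 6,\ 8,\ 8,\ 10,\ 10,\ 12,\ 12,\ 14,\ 16,\ 18.
\]
By Baily--Borel \cite{BB}, the map \(f=(f_1,\dots,f_{11})\) thus identifies \(\Omega/G\) with a Zariski open subset of \(\IC^{11}\).
\item \textup{(Borcherds \cite{Bo}, see also \cite[\S5]{GH})} The square \(\Phi^2\) of Borcherds' form is a modular form of weight \(8\). It vanishes exactly at the points orthogonal to a \((-2)\)-vector of \(\bN\).
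\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:stabilizer}
The stabilizer \(G_\iota\subset G\) of an Enriques embedding \(\iota\) is generated by the reflections in the \((-2)\)-vectors of \(C_\iota\).
\end{lemma}
\begin{proof}
The group \(G_\iota\) is the stabilizer of the point \(\iota(\omega_X)\in\Omega\). By Theorem~\ref{thm:forms}, the quotient \(\Omega/G\) is smooth. By the Chevalley--Shephard--Todd theorem, \(G_\iota\) is generated by elements acting as pseudo-reflections on the tangent space. This space contains \(C_\iota\otimes\IC\), and \(G_\iota\) is trivial on \(\iota(T)\). So these elements are reflections of \(\bI\) in primitive vectors of \(C_\iota\). As \(\bI\) is unimodular, such vectors have square \(-1\) or \(-2\), and \(-1\) is excluded.
\end{proof}

If \(n\in\{2,4,8\}\) divides \(w\), we make \(T\) an \(\cO\)-lattice by means of the Hodge isometry which multiplies \(\omega_X\) by \(\zeta\). For \(n=8\) it satisfies \eqref{eq:sign}, because the real and imaginary parts of \(\omega_X\) span a maximal positive definite subspace.

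\begin{lemma}\label{lem:springer}
\leavevmode
\begin{enumerate}
\item If \(g\in\OO_{\mathrm h}(T)\) has a fixed point on \(\cE(X)\), then \(g^8=1\).
\item Let \(n\in\{2,4,8\}\) divide \(w\). Consider the pairs \((\bN',\iota)\), where \(\bN'\) is an \(\cO\)-lattice with underlying lattice \(\bN\) and \(\iota\colon T\hookrightarrow\bN'\) is a primitive \(\cO\)-linear embedding. Then always \(\bN'\cong\bN\) as \(\cO\)-lattices. The isomorphism classes of pairs for which \(\iota\) is an Enriques embedding correspond bijectively to the fixed points of \(\zeta\) on \(\cE(X)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(g\omega_X=t\omega_X\) and \(\omega=\iota(\omega_X)\). The class of \(\iota\) is fixed by \(g\) if and only if \(t\omega\in G\omega\). In that case \(t^8=1\), since \(\Phi^2(\omega)\neq0\). This proves (1).

Statement (2) is trivial for \(n=2\), so let \(n>2\). We have \(\zeta\omega\in G\omega\) if and only if \(f(\omega)\) lies in
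\[
Z=\{z\in f(\Omega)\mid z_i=0\text{ whenever \(n\) does not divide the weight of \(f_i\)}\}.
\]
Six weights are divisible by \(4\) and three by \(8\). So \(Z\) is Zariski open in a linear space of dimension \(12/e\), and in particular it is connected.

Let \(J\in G\) satisfy \(J^e=-1\). Its \(\zeta\)-eigenspace \(V_J\) is totally isotropic, it has dimension \(12/e\), and it determines \(J\) by Galois conjugation. The set \(B_J=V_J\cap\Omega\) is open in \(V_J\). The map \(f\colon B_J\to Z\) has discrete fibers and the two manifolds have the same dimension, so this map is open.

Let \(J_0\) be the standard structure on \(\bN\), for which \(B_{J_0}\neq\emptyset\). The translates of \(B_{J_0}\) form a locally finite family. Indeed, if \(B_J\) meets a compact set \(A\subset\Omega\), then \(JA\) meets \(\zeta A\), and \(G\) acts properly. Hence \(f(B_{J_0})\) is both open and closed in \(Z\), so it equals \(Z\). It follows that every \(\omega\) with \(\zeta\omega\in G\omega\) lies in \(B_J\) for some conjugate \(J\) of \(J_0\).

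Suppose that also \(\omega\in B_{J'}\). Since \(f\colon B_J\to Z\) is open, the points of \(B_{J'}\) near \(\omega\) lie in the finite union of the spaces \(\varphi V_J\), with \(\varphi\in G\) fixing \(\omega\). Thus \(V_{J'}=\varphi V_J\) and \(J'=\varphi J\varphi^{-1}\) for one such \(\varphi\).

Finally, \(\iota\) is \(\cO\)-linear with respect to \(J\) if and only if \(\iota(\omega_X)\in B_J\). We have shown that such a \(J\) exists exactly when the orbit of \(\iota\) is fixed by \(\zeta\). It is then conjugate to \(J_0\), and unique up to \(G_\iota\).
\end{proof}

\section{The formula}

We state and prove the main theorem in \S\ref{sec:main}, and we specialize it in \S\ref{sec:special}.

\subsection{The general case}\label{sec:main}
The following construction replaces \(\bN\) by an even unimodular lattice.

\begin{definition}
A \emph{splitting} of an even \(\cO\)-lattice \(L\) is an \(\cO\)-linear map \(\alpha\colon L\to\bP^\sharp\) such that \(q(\alpha(x))\equiv x^2/2\bmod2\) for all \(x\). Given a splitting, we put
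\[
L_\alpha=\{(x,y)\in L(1/2)\oplus\bP^\vee\mid y+\bP=\alpha(x)\}.
\]
\end{definition}

For \(n=2\), a splitting is an ordered pair of linear forms \(L\to\IF_2\) whose product is \(x^2/2\bmod2\). In general, \(L_\alpha\) is an even \(\cO\)-lattice containing \(\bP\), with
\[
L_\alpha/\bP=L,\qquad|\det(L_\alpha)|=2^{2-\rank(L)}\,|\det(L)|.
\]
The lattice \(\bN\) has exactly two splittings: the projection \(\bL^\vee\to\bL^\sharp=\bP^\sharp\), and its composition with the nontrivial element of \(\OO(\bP^\sharp)\cong\IZ/2\IZ\). Both are \(\cO\)-linear, because this group is abelian.

Recall that \(\beta_0=1\) and \(\beta_j=-2^{-j}\) for \(j\geq1\).

\begin{theorem}\label{thm:main}
Let \(X\) be a complex projective K3 surface with Picard rank \(\rho\) and transcendental lattice \(T\), and let \(w=|\OO_{\mathrm h}(T)|\). Then
\[
|\Enr(X)|=\frac2w\,(F_2+F_4+2F_8),
\]
where \(F_n=0\) if \(n\nmid w\), and otherwise
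\begin{equation}\label{eq:main}
F_n=\frac12\sum_{j,R}\beta_j\,\gamma(R)\sum_\alpha\sum_M\mu(M).
\end{equation}
The sums run over
\begin{itemize}
\item the integers \(j\geq0\) and the isomorphism classes of \(\cO\)-root lattices \(R\) such that \(ej+\rank(R)\le\rho-10\);
\item the splittings \(\alpha\) of \(T\oplus\langle-2\rangle^j\);
\item the even overlattices \(M\) of \((T\oplus\langle-2\rangle^j)_\alpha\oplus R\) in which \(T_{\alpha|_T}\) is primitive, counted as \(\cO\)-submodules of the rational span.
\end{itemize}
The numbers \(\gamma(R)\) and \(\mu(M)\) are given by Propositions~\ref{prop:gamma} and~\ref{prop:mass}, with \(ek=\rho-10-ej-\rank(R)\). The number of terms is bounded by an absolute constant.
\end{theorem}
\begin{proof}
A cyclic group of order divisible by \(n\) has \(n/2\) elements of order \(n\), and they all have the same fixed points in any action. The elements \(\pm1\) act trivially on \(\cE(X)\). By Burnside's lemma and Lemmas~\ref{lem:torelli} and~\ref{lem:springer}, it suffices to show that \eqref{eq:main} is the number of pairs \((\bN',\iota)\) for which \(\iota\) is an Enriques embedding.

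For any pair \((\bN',\iota)\) as in Lemma~\ref{lem:springer}, put
\[
\theta(\iota)=\sum_{j,R}\beta_j\,\gamma(R)\,|\Emb(\langle-1\rangle^j\oplus R,\,C_\iota)|.
\]
Since \(C_\iota\) has rank \(\rho-10\), only the indices in the statement contribute. The \((-1)\)-vectors of \(C_\iota\) span an orthogonal summand, so \(C_\iota=\langle-1\rangle^m\oplus C'\), where \(C'\) has no \((-1)\)-vectors. There are \(n^jm!/(m-j)!\) embeddings of \(\langle-1\rangle^j\). The complement of each has root sublattice \(\bD_{e(m-j)}\oplus C'_\rt\). By \eqref{eq:weyl},
\[
\theta(\iota)=n^m\,m!\,|W(C'_\rt)|\,\Big(\frac{\beta_0+\dots+\beta_{m-1}}2+\beta_m\Big).
\]
For \(m\geq1\) the last factor is \(2^{-m}-2^{-m}=0\). For \(m=0\), that is, for Enriques embeddings, Lemma~\ref{lem:stabilizer} gives \(\theta(\iota)=|\Aut(\bN',\iota)|\). So the number we want is
\begin{equation}\label{eq:theta}
\sum_{(\bN',\iota)}\frac{\theta(\iota)}{|\Aut(\bN',\iota)|}.
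\end{equation}

Fix \(j\) and \(R\). Consider the quadruples \(x=(\bN',\iota,\alpha',\phi)\), where \(\alpha'\) is a splitting of \(\bN'\) and \(\phi\in\Emb(\langle-1\rangle^j\oplus R,C_\iota)\). Since \(\bN'\cong\bN\) has two splittings, the orbit formula shows that the coefficient of \(\beta_j\gamma(R)\) in \eqref{eq:theta} is \(\frac12\sum_x1/|\Aut(x)|\), summed over isomorphism classes. It remains to prove that
\begin{equation}\label{eq:unfold}
\sum_x\frac1{|\Aut(x)|}=\sum_\alpha\sum_M\mu(M).
\end{equation}

Given \(x\), the lattice \(\Lambda=\bN'_{\alpha'}\) is even and unimodular of signature \((4,12)\). The complement \(\bP^\perp\subset\Lambda\) is the copy of \(\bL\) in \(\bN'(1/2)\). It contains \(\phi(R)\), because \(R\) is even. The maps \(\iota\) and \(\phi\) embed \(T\oplus\langle-2\rangle^j\) into \(\bN'\), and \(\alpha'\) pulls back to a splitting \(\alpha\). We obtain an embedding
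\[
(T\oplus\langle-2\rangle^j)_\alpha\oplus R\hookrightarrow\Lambda.
\]
It is primitive on \(T_{\alpha|_T}\), because modulo \(\bP\) it restricts to \(\iota\). It extends to a primitive embedding \(\kappa\) of a unique overlattice \(M\). For \(n=8\), this lattice satisfies \eqref{eq:sign}, since \(T\) and \(\bP\) do.

Conversely, take \(\alpha\), \(M\) and \((\Lambda,\kappa)\). Then \(\bP\) is primitive in \(\Lambda\). Its complement has signature \((2,10)\) and the discriminant form of \(\bL\), so its underlying lattice is \(\bL\) by \cite[Thm.~1.14.2]{Ni}. Put \(\bN'=(\bP^\perp)^\vee(2)\), which is \(\Lambda/\bP\) as a module. The gluing with \(\bP\) defines a splitting \(\alpha'\) with \(\Lambda=\bN'_{\alpha'}\), and reducing \(\kappa\) modulo \(\bP\) gives \(\iota\) and \(\phi\). The two constructions are mutually inverse and preserve automorphism groups. This proves \eqref{eq:unfold}. By the finiteness of class numbers, it also shows that all the above sums are finite.

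Finally, the complement of \(T_{\alpha|_T}\) in \((T\oplus\langle-2\rangle^j)_\alpha\oplus R\) is \(D\oplus R\), where \(D\) is the even sublattice of \(\langle-1\rangle^j\). By primitivity, \(M/(T_{\alpha|_T}\oplus D\oplus R)\) embeds into \((D\oplus R)^\sharp\). So the overlattices have bounded index and bounded rank, which bounds the number of terms.
\end{proof}

\subsection{Special cases}\label{sec:special}
We first return to Picard rank \(19\).

\begin{corollary}
Let \(X\) have Picard rank \(19\). Then \(|\Enr(X)|=F_2\), and the splittings in \eqref{eq:main} are as follows.
\begin{enumerate}
\item If \(T(1/2)\) is not integral, only \(j=0\) contributes. There are two splittings if the form \(x^2/2\bmod2\) is reducible, and none otherwise.
\item If \(T(1/2)\) is odd, there is one splitting for each \(j\).
\item If \(T(1/2)\) is even, there are \(15\) splittings for \(j=0\), and one for each \(j\geq1\).
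\end{enumerate}
In particular, if \(T\cong\bU\oplus[4m]\), then
\[
|\Enr(X)|=\sum_{\rank(R)\le9}\gamma(R)\sum_{M_0}\mu(\bU^3\oplus M_0),
\]
where \(M_0\) runs over the even overlattices of \([2m]\oplus R\) in which \([2m]\) is primitive.
\end{corollary}
\begin{proof}
We have \(w=2\). Over \(\IF_2\), a nonzero quadratic form factors in at most one way up to order, and it is a square exactly when its polar form vanishes. A form \(Q(x)+z^2\), with \(z\) a new variable, is irreducible if the polar form of \(Q\) is nonzero. The zero form in three variables has the \(15\) factorizations \((\ell,0)\) and \((0,\ell)\). For the last claim, note that \(\bU_\alpha\) is even and unimodular of signature \((3,3)\), so \(T_\alpha\cong\bU^3\oplus[2m]\) for both splittings.
\end{proof}

\begin{remark}
Here is a case where the formula can be evaluated by hand. Let \(p\equiv1\bmod12\) be prime. Let \(K\subset\bU\oplus\bE_8\) be a negative definite sublattice of rank \(3\) and determinant \(-2p\), and let \(T=\bU\oplus K^\perp(2)\), so that \(\rho=13\). Only \(j=0\) contributes, and both splittings give \(T_\alpha\cong\bU^3\oplus K^\perp\). By Hilbert reciprocity \(K\) is anisotropic at \(p\), so \(\epsilon_p(T_\alpha)=-1\).

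For \(R=0\) we get \(\mu=(p-1)/24\). For \(R=\bA_1\) there is no proper overlattice, and \(\mu=h_{-4p}/2\), where \(h_{-4p}\) is the class number of \(\IQ(\sqrt{-p})\). For larger \(R\), admissibility fails at \(p\). Hence
\[
|\Enr(X)|=\frac{p-1}{24}+\frac{h_{-4p}}4.
\]
This is Deuring's type number of the definite quaternion algebra of discriminant \(p\), that is, the class number of \(K\).
\end{remark}

\section{The pencils with transcendental lattice \(\bU\oplus[4m]\)}

Let \(X\) be a K3 surface with \(T_X\cong\bU\oplus[4m]\), \(m\geq1\). We list its Enriques quotients in \S\ref{sec:list}, and we compare the result with \cite{FV} in \S\ref{sec:AF}.

\subsection{Enumeration of the quotients}\label{sec:list}
We realize \(\bU\oplus\bE_8\) as the set of integer vectors \((d;x_1,\dots,x_{10})\) with \(3d=\sum x_i\), the square being \(d^2-\sum x_i^2\).

\begin{theorem}\label{thm:pencils}
The set \(\Enr(X)\) is in bijection with the set of \(\OO(\bU\oplus\bE_8)\)-orbits of primitive vectors \(v\) of square \(2m\). The quotient corresponding to \(v\) has coinvariant lattice \(v^\perp(2)\) in \(S_X\). The orbits are represented, each exactly once, by the integer solutions of
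\begin{gather*}
3d=x_1+\dots+x_{10},\qquad d^2-x_1^2-\dots-x_{10}^2=2m,\\
x_1\geq\dots\geq x_{10},\qquad d\geq x_1+x_2+x_3,\qquad\gcd(d,x_1,\dots,x_{10})=1.
\end{gather*}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:torelli}, \(\Enr(X)\cong\cE(X)\). Any copy of \(\bU\) in \(\bN\) is an orthogonal summand. Its complement has the signature and discriminant form of \(\bM\), so it is isometric to \(\bM\). Hence \(G\) is transitive on the embeddings of \(\bU\), with stabilizer \(\OO(\bM)=\OO(\bU\oplus\bE_8)\). Extending such an embedding primitively to \(T_X\) means choosing a primitive vector of square \(4m\) in \(\bM\). As \(\bM\) has no \((-2)\)-vectors, every choice gives an Enriques embedding. The coinvariant lattice is the complement of \(T_X\) in \(\bN\).

By Vinberg \cite{Vi}, the group \(\OO(\bU\oplus\bE_8)\) is generated by \(-1\) and the Weyl group, and the ten inequalities define a fundamental chamber.
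\end{proof}

The lattice points of the chamber are the nonnegative integer combinations of the ten fundamental weights. Indexed by their squares, and with exponents denoting repetition, these are
\begin{gather*}
v_0=(3;1^9,0),\quad v_2=(6;2^8,1^2),\quad v_4=(7;3,2^9),\quad v_6=(9;3^7,2^3),\\
v_{10}=(10;3^{10}),\quad v_{12}=(12;4^6,3^4),\quad v_{18}=(14;5^2,4^8),\\
v_{20}=(15;5^5,4^5),\quad v_{30}=(18;6^4,5^6),\quad v_{42}=(21;7^3,6^7).
\end{gather*}
The first Enriques numbers are therefore as follows.
\[
\begin{array}{c|cccccccccc}
m&1&2&3&4&5&6&7&8&9&10\\\hline
|\Enr(X)|&1&2&2&2&3&4&3&4&4&5
\end{array}
\]
The same orbits index the moduli spaces of Enriques surfaces with a primitive numerical polarization of degree \(2m\), studied by Gritsenko and Hulek \cite{GH}.

\subsection{Ap\'ery--Fermi pencil}\label{sec:AF}
In \cite{FV}, a quotient is said to be \emph{of Barth--Peters type} if its coinvariant lattice is \(\bE_8(2)\oplus[-4m]\).

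\begin{corollary}
If \(m>1\) has \(t\) distinct prime divisors, then \(X\) has exactly \(2^{t-1}\) Enriques quotients of Barth--Peters type. If \(m=3\), then \(|\Enr(X)|=2\), and exactly one quotient is of Barth--Peters type.
\end{corollary}
\begin{proof}
We have \(v^\perp\cong\bE_8\oplus[-2m]\) if and only if \(v\) lies in a copy of \(\bU\). That copy is then determined by \(v\), as the complement of \(\bE_8\). So the orbits correspond to the unordered factorizations \(m=ab\) into coprime positive integers.

A sum of two or more nonisotropic fundamental weights has square at least \(8\), by the reverse triangle inequality, and adding \(v_0\) increases the square. Moreover, \((v_2+av_0)^2=2+2a\) and \((v_4+av_0)^2=4+4a\). So the only vectors of square \(6\) in the chamber are \(v_2+2v_0\) and \(v_6\).
\end{proof}

\begin{remark}\label{rmk:correction}
In \cite[\S2.4]{FV} the quotients of Barth--Peters type are counted with the prime divisors of \(2m\) in place of those of \(m\). This leads to the value \(3\) for the Ap\'ery--Fermi pencil in \cite[\S3.3]{FV}. The argument there asserts that the isometries of \(S_X\) preserving \(\bM\) act on \(S_X^\sharp\cong\IZ/4m\IZ\) only by \(\pm1\).

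This fails for odd \(m>1\). The element of order \(2\) of \(S_X^\sharp\) has square \(m\bmod2\). For odd \(m\) it is the class of \(r/2\), for a vector \(r\in\bM\) of square \(-4\). The reflection in \(r\) preserves \(S_X\) and \(\bM\), and it multiplies \(S_X^\sharp\) by \(2m+1\). This halves the number of double cosets. The explicit involution constructed in \cite[\S3.3]{FV} is not affected: it corresponds to \(v_6\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. \textbf{317} (2000), 483--488.

\bibitem{Asy} \emph{Asymptotic class numbers of even unimodular lattices}, preprint (2026), arXiv:2612.21858.

\bibitem{BB} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem{Bo} R. E. Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology \textbf{35} (1996), 699--710.

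\bibitem{BSV} S. Brandhorst, S. Sonel and D. C. Veniani, \emph{Idoneal genera and K3 surfaces covering an Enriques surface}, arXiv:2003.08914.

\bibitem{DH} D. I. Deriziotis and D. F. Holt, \emph{The M\"obius function of the lattice of closed subsystems of a root system}, Comm. Algebra \textbf{21} (1993).

\bibitem{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

\bibitem{FV} D. Festi and D. C. Veniani, \emph{Enriques involutions on pencils of K3 surfaces}, arXiv:2103.07324.

\bibitem{Fi} U. A. First, \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra \textbf{219} (2015), arXiv:1408.0522.

\bibitem{GY} W. T. Gan and J.-K. Yu, \emph{Group schemes and local densities}, Duke Math. J. \textbf{105} (2000), 497--524.

\bibitem{GH} V. Gritsenko and K. Hulek, \emph{Moduli of polarized Enriques surfaces}, K3 surfaces and their moduli, Birkh\"auser, 2016, arXiv:1502.02723.

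\bibitem{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Ki} O. King, \emph{A mass formula for unimodular lattices with no roots}, Math. Comp. \textbf{72} (2003), 839--863.

\bibitem{Kn} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem{Na} Y. Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. \textbf{270} (1985), 201--222.

\bibitem{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{Oh1} H. Ohashi, \emph{On the number of Enriques quotients of a K3 surface}, Publ. Res. Inst. Math. Sci. \textbf{43} (2007), 181--200.

\bibitem{Oh2} H. Ohashi, \emph{Enriques surfaces covered by Jacobian Kummer surfaces}, Nagoya Math. J. \textbf{195} (2009), 165--186.

\bibitem{Oh3} H. Ohashi, \emph{Bi-canonical representations of finite automorphisms acting on Enriques surfaces}, arXiv:1504.00728.

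\bibitem{SV} I. Shimada and D. C. Veniani, \emph{Enriques involutions on singular K3 surfaces of small discriminants}, arXiv:1902.00229.

\bibitem{So} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{Vi} E. B. Vinberg, \emph{Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces}, Discrete subgroups of Lie groups and applications to moduli, Oxford University Press, 1975, 323--348.

\bibitem{WW1} H. Wang and B. Williams, \emph{On some free algebras of orthogonal modular forms}, Adv. Math. \textbf{373} (2020), arXiv:2003.05374.

\bibitem{WW2} H. Wang and B. Williams, \emph{Free algebras of modular forms on ball quotients}, arXiv:2105.14892.

\bibitem{We} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

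\end{thebibliography}

\end{document}
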